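\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\g}{\mathfrak g}
\newcommand{\lf}{\mathfrak l}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\mathbf w}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title[Overgroups of one-dimensional subgroups]{Overgroups of one-dimensional subgroups:\\ microweight tori and root subgroups\\ over semilocal rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

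\begin{abstract}
We obtain a sandwich classification in which the given subgroup is a single one-dimensional torus. Let $G$ be a smooth affine group scheme with connected fibres over a semilocal ring $R$ with large enough residue fields, and let $\lambda$ be a cocharacter with weights $0,\pm1$. For every subgroup $H$ normalised by $\lambda(R^*)$ there is a unique Jordan subpair $\sigma$ such that $E(\sigma)\le [H,\lambda(R^*)]\le N(\sigma)$, where $E(\sigma)$ is normal in $N(\sigma)$. The characteristic is arbitrary. This yields the description of overgroups of a split maximal torus over such rings for all adjoint Chevalley groups except $E_8$, $F_4$ and $G_2$. It also describes the groups generated by microweight tori over an infinite field. When $6$ is invertible, we deduce a similar classification for overgroups of one root subgroup $\SL(2,R)$ in a reductive group of any type.
\end{abstract}

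\maketitle

\section{Introduction}

Aschbacher's theorem \cite{Asch} organises the maximal subgroups of finite classical groups into a few natural classes. Over rings one asks instead for a description of all overgroups of a subgroup from such a class, see the survey \cite{V95}. Behind this programme there is a basic question: how small can a subgroup be if its overgroups are still to admit a description?

For subsystem subgroups of simply laced Chevalley groups over commutative rings, Gvozdevsky \cite{Gv} described the overgroups in terms of levels, which are collections of submodules of the Lie algebra. His theorem excludes the configurations $\varnothing\le A_1$ and $A_1\le A_2$, and he expects that even the overgroups of $\SL(2,R)$ in $\SL(3,R)$ have no description in general.

In the present paper we show that over a semilocal ring a \emph{one-dimensional} subgroup is already enough, however large the ambient group is. The closest earlier results are the following.

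$\bullet$ Borevich \cite{Bor} described the overgroups of the diagonal group in $\GL(n,K)$ by nets, and Borevich and Vavilov \cite{BV} passed to semilocal rings. Other classical groups were treated later, see \cite{V95}.

$\bullet$ Overgroups of a split maximal torus in Chevalley groups over fields were studied by Seitz \cite{Seitz}, Vavilov \cite{V90} and King \cite{King}. We know of no description for exceptional groups over semilocal rings other than fields.

$\bullet$ Cohen, Cuypers and Sterk \cite{CCS} studied linear groups generated by reflection tori. Vavilov and Nesterov \cite{VN,NV} began the study of groups generated by more general microweight tori. As far as we know, that work has been confined to pairs of tori of small residue in $\GL(n,K)$.

$\bullet$ Over fields, groups generated by root subgroups and by quadratic unipotent subgroups were studied by Timmesfeld \cite{Tim}. Bashkirov \cite{Bash} described the subgroups of $\SL(2,K)$ that contain a root subgroup over an infinite field $k$, where $K/k$ is algebraic.

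$\bullet$ Overgroups of some Levi subgroups with abelian unipotent radical were described over commutative rings in \cite{GvLevi}. Our microweight torus is the centre of such a Levi subgroup.

Recall that a \emph{sandwich} is the set of subgroups lying between two groups $F\trianglelefteq N$. A sandwich classification distributes the subgroups under study among disjoint sandwiches, indexed by levels.

Our first theorem gives such a classification for the groups $[H,\lambda(R^*)]$, where $\lambda$ is a microweight cocharacter and $H$ is any subgroup normalised by $\lambda(R^*)$. The levels are exactly the subpairs of the Jordan pair defined by $\lambda$. The ambient group need not be split or even reductive. The second theorem treats overgroups of one $\SL(2,R)$. It applies to all types and includes the case $A_1\le A_2$. The third extends the Borevich--Vavilov theorem to $E_6$ and $E_7$, with one proof for these and all the classical types.

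The usual extraction of unipotents rests on a short identity that places an element of $H$ in a parabolic subgroup. We use instead words whose length grows with the dimension. Two conjugate microweight tori move a point of the flag variety by continued fractions in one variable $T$, and $T$ is integral over $R$. So the Euclidean algorithm can steer the point along a prescribed curve. Bashkirov's theorem is the precursor of this use of integrality. The idea of comparing the level of a subgroup with a Lie algebra attached to it is taken from \cite{Gv}.

A condition on the ring cannot be avoided, since the first theorem is false for $R=k[T]$ (\S\ref{Fail}). Our method does not reach the maximal tori of $E_8$, $F_4$ and $G_2$.

Sections \ref{Basic}--\ref{Ring} contain notation and the condition on the ring. In \S\ref{Comp} we compute levels. In \S\ref{Plan} we state the theorems and reduce them to two propositions, which are proved in \S\S\ref{GmProof} and \ref{A1Proof}. Maximal tori and other corollaries are treated in \S\ref{Special}.

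\section{Basic notation}\label{Basic}

\subsection{Groups}
All rings are commutative and have a unit. We write ${}^gx=gxg^{-1}$ and $[g,x]={}^gx\cdot x^{-1}$. The subgroup generated by the $H$-conjugates of a subgroup $K$ is denoted by $K^H$.

Throughout, $G$ is a smooth affine group scheme over a ring $R$, whose fibres are connected and have dimension at most $n$. Its Lie algebra $\g$ is a projective $R$-module, and we write ${}^gv=\Ad(g)v$. Unless another ring is specified, elements of a group scheme are its $R$-points.

\subsection{Cocharacters and big cells}
A cocharacter $\lambda\colon\Gm\to G$ defines a grading $\g=\bigoplus\g_i$. Its tangent vector $h\in\g_0$ acts on $\g_i$ as multiplication by $i$. We call $\lambda$ \emph{microweight} if $\g_i=0$ for $|i|>1$.

Let $L$ be the centraliser of $\lambda$. Let $U^\pm$ be the associated unipotent subgroups, with Lie algebras $\mathfrak u^\pm=\bigoplus_{\pm i>0}\g_i$. Put $P^\pm=LU^\pm$ and $\mathfrak p^\pm=\g_0\oplus\mathfrak u^\pm$. Multiplication identifies $U^+\times L\times U^-$ with an open subscheme $\Omega^+\subseteq G$, and $U^-\times L\times U^+$ with an open subscheme $\Omega^-$, see \cite[Proposition 2.1.8]{CGP}.

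Let $\pr\colon\g\to\mathfrak p^-$ be the projection along $\mathfrak u^+$. For $g\in G$ put
$$\Pi_g=\pr\circ\Ad(g)|_{\mathfrak p^-},\qquad \delta^+(g)=\det\Pi_g.$$
Define $\delta^-$ in the same way with the signs exchanged.

\begin{lem}\label{Cell}
We have $g\in\Omega^\pm$ if and only if $\delta^\pm(g)\in R^*$. If $g=ulu^-\in\Omega^+$, then ${}^uh={}^g(\Pi_g^{-1}h)$.
\end{lem}

\begin{proof}
If $g=ulu^-$, then $\Ad(lu^-)$ is an automorphism of $\mathfrak p^-$ and $\Ad(u)$ is an automorphism of $\g/\mathfrak u^+$. So $\Pi_g$ is invertible. The vector ${}^uh$ lies in ${}^g\mathfrak p^-$ and projects to $h$, which gives the formula.

The converse can be checked over algebraically closed fields. If $\Pi_g$ is invertible, then the map $U^+\times P^-\to G$, $(u,p)\mapsto ugp$, has bijective differential at the origin. Since $G$ is connected, its image meets $\Omega^+$. Hence $g\in\Omega^+$.
\end{proof}

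\section{Specific notation}

\subsection{Two settings}
We work in one of the following situations.

\smallskip
\noindent{\bf (A)} The cocharacter $\lambda$ is microweight.

\smallskip
\noindent{\bf (B)} The group $G$ is reductive, $6\in R^*$, and $\lambda(t)=\varphi(\diag(t,t^{-1}))$ for a homomorphism $\varphi\colon\SL_2\to G$. Moreover, $\g_i=0$ for $|i|>2$.

\smallskip
In (B) let $e\in\g_2$, $h$, $f\in\g_{-2}$ be the image of the standard basis of $\mathfrak{sl}_2$, and put $K=\varphi(E_2(R))$. Note that $\lambda(R^*)\le K$. For example, the $\SL_2$ of any root in a Chevalley group satisfies the condition on weights, except for the short roots of $G_2$.

The following facts are standard. For $x\in\g_i$ with $i\ne0$ there is a unique $\lambda$-equivariant one-parameter subgroup $t\mapsto\exp(tx)$ with tangent vector $x$. We have
$${}^l\exp(x)=\exp({}^lx)\quad(l\in L),\qquad {}^{\exp(x)}h=h-ix .$$
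Every element of $U^+$ is uniquely a product $\exp(x_1)\exp(x_2)$ with $x_i\in\g_i$; in (A) we have $x_2=0$. On $\g_1$ in (A), and on $\g_2$ in (B), the map $\exp$ is additive and has central image in $U^+$. The same holds for $U^-$.

In (B) we have $\Ad(\exp x)=\sum_{j\le4}(\ad x)^j/j!$ and $K=\langle\exp(Re),\exp(Rf)\rangle$. In (A), for $x\in\g_{\pm1}$, $z\in\g_0$ and $y\in\g_{\mp1}$,
$${}^{\exp(x)}z=z+[x,z],\qquad {}^{\exp(x)}y=y+[x,y]+Q_xy .$$
Here $Q_xy\in\g_{\pm1}$ is quadratic in $x$, with polarisation $Q_{x,x'}y=[x',[x,y]]$.

\subsection{Jordan pairs}\label{Jordan}
In setting (A) we use two published facts. Both hold over any ring and are compatible with base change.

\smallskip
\noindent{\bf (J1)} \cite{Loos79} The maps $Q$ make $(\g_1,\g_{-1})$ a Jordan pair. For $x\in\g_1$ and $y\in\g_{-1}$ define an operator on $\g_1$ by
$$B(x,y)z=z-Q_{x,z}y+Q_xQ_yz .$$
Then $\exp(x)\exp(y)\in\Omega^-$ if and only if $B(x,y)$ is invertible. In this case
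$$\exp(y)\exp(x)\in\exp\big(B(x,y)^{-1}(x-Q_xy)\big)P^- .$$

\noindent{\bf (J2)} \cite{Loos75,Jac} For fixed $y\in\g_{-1}$ the module $R\cdot1\oplus\g_1$ is a unital quadratic Jordan algebra, in which
$$z^2=Q_zy,\qquad U_{1-cz}|_{\g_1}=B(z,cy)\qquad(z\in\g_1,\ c\in R).$$
For any element $x$ of this algebra and any $a,b\in R[T]$ we have
$$U_{a(x)}b(x)=(a^2b)(x),\qquad U_{a(x)}U_{b(x)}=U_{(ab)(x)} .$$

\subsection{Levels}

\begin{defn}
Let $\sigma=(\sigma_i)_{i\ne0}$ be a collection of $R$-submodules $\sigma_i\le\g_i$. In (A) we call it a \emph{level} if it is a Jordan subpair, that is, $Q_xy\in\sigma_{\pm1}$ for all $x\in\sigma_{\pm1}$ and $y\in\sigma_{\mp1}$. In (B) we call it a \emph{level} if the $\sigma_i$ are the components of nonzero degree of a graded Lie subalgebra.
\end{defn}

For instance, let $\lambda(t)=\diag(tI_a,I_b)$ in $\GL_{a+b}$. Then a level is a module of $a\times b$ matrices together with a module of $b\times a$ matrices, closed under $xyx$ and $yxy$.

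For a level $\sigma$ put
\begin{gather*}
E(\sigma)=\langle\exp(x)\colon x\in\sigma_i,\ i\ne0\rangle,\qquad
L(\sigma)=\{l\in L\colon {}^l\sigma_i=\sigma_i\text{ for all }i\},\\
N(\sigma)=E(\sigma)L(\sigma).
\end{gather*}
Clearly $N(\sigma)$ is a group and $E(\sigma)\trianglelefteq N(\sigma)$. For a subgroup $H\le G(R)$ define $\lev(H)$ by
$$\lev(H)_i=\{x\in\g_i\colon\exp(x)\in H\}.$$

\begin{lem}\label{Unique}
If $\sigma$ is a level and $E(\sigma)\le H\le N(\sigma)$, then $\lev(H)=\sigma$.
\end{lem}

\begin{proof}
Consider the module
$$\lf=\{z\in\g_0\colon[z,\sigma_i]\subseteq\sigma_i\text{ for all }i\}\oplus\bigoplus_{i\ne0}\sigma_i .$$
It contains $h$ and $[\sigma_i,\sigma_{-i}]$. By the formulas for $\Ad(\exp x)$ it is stable under $N(\sigma)$. If $x\in\g_i$ and $\exp(x)\in N(\sigma)$, then $h-ix\in\lf$, and so $x\in\sigma_i$.
\end{proof}

\section{The condition on the ground ring}\label{Ring}

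A polynomial is \emph{primitive} if its coefficients generate the unit ideal. A product of primitive polynomials is primitive. From now on we assume the following.
\begin{equation}
\begin{split}
&\text{Every primitive polynomial in $R[t]$ of degree at most $N$}\\
&\text{takes an invertible value at some element of $R$.}
\end{split}\tag{$*$}
\end{equation}
By the Chinese remainder theorem, $(*)$ holds for every semilocal ring whose residue fields have more than $N$ elements.

The word \emph{bounded} will mean ``bounded in terms of $n$ alone''. We apply $(*)$ only to polynomials of bounded degree, and $N=N(n)$ is the largest of the bounds that occur.

\begin{lem}\label{Units}
Let $D\in R[t]$ be primitive of bounded degree. Call $c\in R$ \emph{good} if $D(c)\in R^*$.
\begin{enumerate}
\item Let $M_0\le M$ be $R$-modules, and let $F\in M[t]$ have bounded degree. If $F(c)\in M_0$ for all good $c$, then all coefficients of $F$ lie in $M_0$.
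\item Every element of $R$ is a sum of two good units. Every unit is a product of two good units.
\item If $2\in R^*$, then every unit is a difference of two squares of units.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose successively good elements $c_0,\dots,c_{\deg F}$ with invertible differences, and invert the Vandermonde matrix.

(2) Put $D_1=tD$. Apply $(*)$ to $D_1(t)D_1(r-t)$ for $r\in R$, and to $D_1(t)\,t^{\deg D}D(u/t)$ for $u\in R^*$.

(3) Choose $c$ such that $c$ and $c^2\pm u$ are units. Then $u=\big(\frac{c^2+u}{2c}\big)^2-\big(\frac{c^2-u}{2c}\big)^2$.
\end{proof}

\section{Level computation}\label{Comp}

In this section $H$ is a subgroup with $\lambda(R^*)\le H\le G(R)$, and $\sigma=\lev(H)$.

\subsection{Elements of parabolic subgroups}

\begin{lem}\label{Parab}
The sets $\sigma_i$ are $R$-submodules. If $u=\exp(x_1)\exp(x_2)\in U^+$ and ${}^u\lambda(R^*)\le H$, then $x_i\in\sigma_i$. In particular, if $ul\in H$ with $u\in U^+$ and $l\in L$, then $x_i\in\sigma_i$ and $u,l\in H$. The same holds for $U^-$.
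\end{lem}

\begin{proof}
For $c\in R^*$ the set $\sigma_i$ is stable under multiplication by $c^i$. Under the hypothesis on $u$,
$$[u,\lambda(c)]=\exp((1-c)x_1)\exp((1-c^2)x_2)\in H .$$

In (A) the set $\sigma_1$ is an additive group, hence a submodule by Lemma \ref{Units}(2). It remains to choose $c$ with $1-c\in R^*$.

In (B) the set $\sigma_2$ is a submodule by Lemma \ref{Units}(2,3). Taking $c=-1$ we get $x_1\in\sigma_1$. Taking $c$ with $1-c^2\in R^*$ we then get $x_2\in\sigma_2$. If $x,x'\in\sigma_1$, we apply this to $u=\exp(x)\exp(x')$ and obtain $x+x'\in\sigma_1$. So $\sigma_1$ is a submodule too.
\end{proof}

\subsection{The Lie algebra of a subgroup}

A \emph{small one-parameter subgroup of $H$} is a homomorphism $\gamma$ to $G$ whose $R$-points lie in $H$ and which is of one of two kinds:
\begin{itemize}
\item a microweight cocharacter;
\item a homomorphism from $\mathbb G_a$ such that $\Ad\gamma(t)$ is a polynomial of degree at most $4$.
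\end{itemize}
Let $\lf(H)\le\g$ be the $R$-span of the tangent vectors of all such $\gamma$. This module is stable under $H$ and does not depend on $\lambda$.

\begin{defn}
We say that $H$ \emph{factorises} with respect to $\lambda$ if, for every $g=ulu^-$ in $H\cap\Omega^+\cap\Omega^-$, the factors $u\in U^+$, $l\in L$ and $u^-\in U^-$ lie in $H$.
\end{defn}

Passing to inverses shows that this condition is symmetric in $U^+$ and $U^-$.

\begin{prop}\label{Levels}
Assume that $H$ factorises. Then $\sigma$ is a level, and
$$\lf(H)=(\lf(H)\cap\g_0)\oplus\bigoplus_{i\ne0}\sigma_i .$$
Every small one-parameter subgroup of $H$ takes values in $N(\sigma)$.
\end{prop}

\begin{proof}
Let $\gamma$ be a small one-parameter subgroup with tangent vector $v=\sum v_i$. Put $D(t)=\delta^+(\gamma(t))\delta^-(\gamma(t))$. If $\gamma$ is a cocharacter, multiply $D$ by a bounded power of $t$, so that it becomes a polynomial divisible by $t$. Then $D$ has bounded degree and equals $1$ at the neutral element. In particular, it is primitive.

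For good $c$ we have $\gamma(c)=u(c)l(c)u^-(c)$ with all factors in $H$. By Lemma \ref{Parab}, $u(c)$ and $u^-(c)$ lie in $E(\sigma)$. The element $l(c)$ normalises $H$, so it lies in $L(\sigma)$. Thus $\gamma(c)\in N(\sigma)$. By Lemma \ref{Units}(2) this holds for all $c$.

Next consider the rational function of bounded degree
$$F(t)={}^{\gamma(t)}\big(\Pi_{\gamma(t)}^{-1}h\big)-h .$$
Write $u(c)=\exp(x_1)\exp(x_2)$. By Lemmas \ref{Cell} and \ref{Parab},
$$F(c)={}^{u(c)}h-h=-x_1-2x_2\in\sigma_1\oplus\sigma_2 .$$
At the neutral element $F$ vanishes and has derivative $[v,h]-\pr[v,h]=-v_1-2v_2$. Lemma \ref{Units}(1), applied to the numerator of $F$, gives $v_i\in\sigma_i$ for $i>0$. By symmetry the same holds for $i<0$. Conversely, $\sigma_i\subseteq\lf(H)$, because $t\mapsto\exp(tx)$ is small for $x\in\sigma_i$. This proves the decomposition.

In (A), let $x\in\sigma_{\pm1}$ and $y\in\sigma_{\mp1}$. Then $Q_xy$ is a component of ${}^{\exp(x)}y\in\lf(H)$, so $\sigma$ is a subpair. In (B), the module $\lf(H)$ is stable under every $\Ad\gamma(c)$. By Lemma \ref{Units}(1) it is stable under $\ad v$, so it is a subalgebra.
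\end{proof}

\section{The theorems and the plan}\label{Plan}

We can now state the main results. Recall that $R$ satisfies $(*)$ with $N=N(n)$.

\begin{thm}\label{Torus}
Let $\lambda$ be a microweight cocharacter of $G$, and let $H\le G(R)$ be normalised by $\lambda(R^*)$. Then there is a unique Jordan subpair $\sigma$ of $(\g_1,\g_{-1})$ such that
$$E(\sigma)\le[H,\lambda(R^*)]\le N(\sigma).$$
It equals $\lev(H)$, and every Jordan subpair occurs.
\end{thm}

\begin{thm}\label{Root}
In setting {\rm(B)}, let $K\le H\le G(R)$. Then there is a unique level $\sigma$ such that
$$E(\sigma)\le K^H\le N(\sigma).$$
It equals $\lev(H)$, and every level containing $e$ and $f$ occurs.
\end{thm}

The groups $[H,\lambda(R^*)]$ and $K^H$ are normal in $H$. One cannot put $H$ itself in their place, since $H$ may permute commuting copies of the given subgroup. For a maximal torus this obstruction disappears.

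Let $G$ be split reductive, with maximal torus $T_G$, root system $\Phi$, root elements $x_\alpha(\xi)$ and root vectors $e_\alpha$. Put $\mathfrak t=\operatorname{Lie}(T_G)$. For a collection of ideals $\sigma=(\sigma_\alpha)_{\alpha\in\Phi}$ put
$$E(\sigma)=\langle x_\alpha(\sigma_\alpha)\colon\alpha\in\Phi\rangle,$$
and let $S(\sigma)$ be the stabiliser in $G(R)$ of the module $\mathfrak t\oplus\bigoplus\sigma_\alpha e_\alpha$. We call $\sigma$ a \emph{net} if $E(\sigma)\le S(\sigma)$. For simply laced $\Phi$ this is the usual condition $\sigma_\alpha\sigma_\beta\subseteq\sigma_{\alpha+\beta}$.

\begin{thm}\label{Max}
Assume that the centre of $G$ is a torus (for example, $G$ is adjoint), and that $\Phi$ has no component of type $E_8$, $F_4$ or $G_2$. Then for every overgroup $T_G(R)\le H\le G(R)$ there is a unique net $\sigma$ such that
$$T_G(R)E(\sigma)\le H\le S(\sigma).$$
Moreover, $T_G(R)E(\sigma)$ is normal in $S(\sigma)$ for every net $\sigma$.
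\end{thm}

Everything rests on the following two propositions.

\begin{prop}\label{PropA}
In setting {\rm(A)}, every overgroup of $\lambda(R^*)$ factorises.
\end{prop}

\begin{prop}\label{PropB}
In setting {\rm(B)}, every overgroup of $K$ factorises.
\end{prop}

\begin{proof}[Proposition \ref{PropA} implies Theorem \ref{Torus}]
Put $H'=H\lambda(R^*)$ and $\sigma=\lev(H')$. By Proposition \ref{Levels}, $\sigma$ is a level. Note that $[H',\lambda(R^*)]=[H,\lambda(R^*)]\le H$.

For $x\in\sigma_i$ this group contains $[\exp(x),\lambda(c)]=\exp((1-c^i)x)$. Choosing $c$ with $1-c\in R^*$, we see that it contains $E(\sigma)$. In particular, $\sigma=\lev(H)$.

The same group is generated by the elements ${}^g\lambda(c)\cdot\lambda(c)^{-1}$ with $g\in H$. They lie in $N(\sigma)$, because ${}^g\lambda$ is a small one-parameter subgroup of $H'$.

Uniqueness follows from Lemma \ref{Unique}. By the same lemma, a given subpair $\sigma$ occurs for $H=N(\sigma)$.
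\end{proof}

\begin{proof}[Proposition \ref{PropB} implies Theorem \ref{Root}]
Put $\sigma=\lev(H)$; this is a level by Proposition \ref{Levels}. If $x\in\sigma_i$, then ${}^{\exp(x)}\lambda(R^*)\le K^H$. Lemma \ref{Parab}, applied to $K^H$, gives $\exp(x)\in K^H$.

The group $K^H$ is generated by the conjugates of $\exp(Re)$ and $\exp(Rf)$. These are small one-parameter subgroups of $H$, so $K^H\le N(\sigma)$. The rest follows from Lemma \ref{Unique} as before.
\end{proof}

We prove Proposition \ref{PropA} in \S\ref{GmProof}. In \S\ref{A1Proof} we deduce Proposition \ref{PropB} from Theorem \ref{Torus}. Theorem \ref{Max} is proved in \S\ref{Special}.

\section{A $\Gm$-proof}\label{GmProof}

In this section we prove Proposition \ref{PropA}. Let $\lambda(R^*)\le H$, put $\sigma=\lev(H)$, and fix
$$g=\exp(x)\,l\exp(y_0)\in H\cap\Omega^+\cap\Omega^- ,\qquad x\in\g_1,\quad l\in L,\quad y_0\in\g_{-1}.$$
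It is enough to prove that $y_0\in\sigma_{-1}$. Indeed, then $\exp(x)l\in H$, and Lemma \ref{Parab} applies.

Put $y={}^ly_0$, so that $g=\exp(x)\exp(y)l$. Since $g\in\Omega^-$, the operator $B(x,y)$ is invertible by (J1). The cocharacter $\mu={}^g\lambda$ satisfies $\mu(R^*)\le H$, and
\begin{equation}\label{Mu}
\mu(\eta)=\exp(x)\,\lambda(\eta)\exp((\eta-1)y)\exp(-x).
\end{equation}

\subsection{Reduction to one variable}

Consider the Jordan algebra of (J2) attached to $y$. Define a linear map
$$\iota\colon R[T]\to\g_1,\qquad \iota(a)=(Ta)(x).$$
Then $\iota(1)=x$ and $B(x,y)\iota(a)=\iota((1-T)^2a)$.

By the Cayley--Hamilton theorem, $B(x,y)$ is annihilated by a monic polynomial $\psi$ of degree $n$ with $\psi(0)\in R^*$. (Where the rank of $\g_1$ is less than $n$, multiply the characteristic polynomial by a power of $t-1$.) Put
$$\chi=\psi((1-T)^2),\qquad m=\deg\chi=2n,\qquad A=R[T]/(\chi).$$
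Then $\iota$ factors through $A$, and $1-T\in A^*$.

\begin{lem}\label{Mobius}
Let $a\in A$ and $s\in R$ be such that $1-sTa\in A^*$. Then
$$\exp(sy)\exp(\iota(a))\,P^-=\exp\Big(\iota\Big(\frac a{1-sTa}\Big)\Big)P^- .$$
\end{lem}

\begin{proof}
Lift $a$ to $R[T]$ and put $d=1-sTa$. This polynomial is invertible modulo $\chi$ and modulo $T$, hence modulo $T\chi$. Choose $b$ with $db\equiv1\pmod{T\chi}$. Then $(db)(x)=1$. So by (J2) the operator $B(\iota(a),sy)=U_{d(x)}|_{\g_1}$ is invertible, with inverse $U_{b(x)}|_{\g_1}$.

Further, $\iota(a)-Q_{\iota(a)}(sy)=(Tad)(x)$, and
$$U_{b(x)}(Tad)(x)=(Tadb^2)(x)=\iota(ab).$$
It remains to apply (J1).
\end{proof}

For a pair $v=(p,q)\in R[T]^2$ such that $q$ is invertible in $A$, define the coset
$$[v]=\exp\big(\iota((1-T)p/q)\big)P^- .$$
It depends only on $v$ modulo $\chi$. For $v_0=(0,1)$ we have $[v_0]=P^-$.

For any pair $v=(p,q)$ put $r(v)=(1-T)p-q$. For units $c$ and $\eta=1+s$ define $R[T]$-linear operators
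$$\mathsf L_c(p,q)=(cp,\,q),\qquad \mathsf M_\eta(p,q)=\big(p+s\,r(v),\ q-sT\,r(v)\big).$$
One checks directly that $r(\mathsf M_\eta v)=\eta\, r(v)$ and $\mathsf M_\eta\mathsf M_{\eta'}=\mathsf M_{\eta\eta'}$. Both operators preserve the constant term of $q$. We claim that
\begin{equation}\label{Action}
\lambda(c)[v]=[\mathsf L_cv],\qquad \mu(\eta)[v]=[\mathsf M_\eta v],
\end{equation}
provided that the second coordinates involved are invertible in $A$.

The first formula is clear. For the second, write $r=r(v)$ and $q'=q-sTr$. By Lemma \ref{Mobius}, the four factors in \eqref{Mu}, read from right to left, transform the argument of $\iota$ as follows:
$$\frac{(1-T)p}q\ \longmapsto\ \frac rq\ \longmapsto\ \frac r{q'}\ \longmapsto\ \frac{\eta r}{q'}\ \longmapsto\ \frac{q'+\eta r}{q'}=\frac{(1-T)(p+sr)}{q'} .$$

\subsection{The Euclidean algorithm}

A \emph{word} is a sequence of units $\w=(\eta_1,c_1,\dots,\eta_m,c_m)$. It acts on pairs by the operator $\mathsf L_{c_m}\mathsf M_{\eta_m}\cdots\mathsf L_{c_1}\mathsf M_{\eta_1}$, and it defines the element
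$$\overline\w=\lambda(c_m)\mu(\eta_m)\cdots\lambda(c_1)\mu(\eta_1)\in H .$$
We call $\w$ \emph{regular} if all $\eta_j-1$ and $c_j-1$ are units. We call it \emph{admissible for $v$} if the second coordinates of $v$ and of all its successive images are invertible in $A$. In the latter case $\overline\w[v]=[\w v]$ by \eqref{Action}.

\begin{lem}\label{Exists}
There is a regular word that is admissible for $v_0$.
\end{lem}

\begin{proof}
We choose the letters one by one. Suppose the current pair $(p,q)$ has $q\in A^*$. The norm of $q-sTr$ from $A$ to $R$ is a polynomial in $s$ of degree at most $m$ with invertible constant term. Apply $(*)$ to its product with $s(s+1)$. The letters $c_j$ do not change $q$, and we choose them by applying $(*)$ to $c(c-1)$.
\end{proof}

Let $W_j$ be the set of pairs $(p,q)$ with $\deg p\le j-1$, $\deg q\le j$ and $q(0)=1$. Thus $W_0=\{v_0\}$.

A \emph{germ} is a fraction $F(\eps)/D(\eps)$, where $F$ and $D$ are polynomials of bounded degree in a new variable $\eps$ and $D(0)\in R^*$. A bounded number of ring operations on germs produces a germ. So does the inversion of a germ whose value at $0$ is a unit.

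\begin{lem}\label{Euclid}
Let $\w$ be a regular word. Then $\w v_0\in W_m$. Let $v(\eps)$ be a pair in $W_m$ whose coefficients are germs, with $v(0)=\w v_0$. Then there is a word $\w(\eps)$, whose letters are invertible germs, such that $\w(0)=\w$ and $\w(\eps)v_0=v(\eps)$.
\end{lem}

\begin{proof}
For $v\in W_j$ let $\rho(v)$ be the coefficient of $T^j$ in $r(v)$. In particular, $\rho(v_0)=-1$. Let $v\in W_{j-1}$, and put $\rho=\rho(v)$, $\eta=1+s$ and $v'=(p',q')=\mathsf L_c\mathsf M_\eta v$. Then $v'\in W_j$, and the top coefficients are
\begin{equation}\label{Top}
p'_{j-1}=cs\rho,\qquad q'_j=-s\rho,\qquad \rho(v')=(1-c)s\rho .
\end{equation}
So along a regular word all these coefficients are units.

We now reverse one step. Given any $v'=(p',q')\in W_j$, put
$$c=-p'_{j-1}/q'_j,\qquad v''=\mathsf L_c^{-1}v' .$$
The top coefficient of the first coordinate of $v''$ is $-q'_j$. Hence $r(v'')$ has degree at most $j-1$. Let $\rho''$ be its coefficient at $T^{j-1}$, and put
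$$\eta^{-1}=1+q'_j/\rho'' .$$
The top coefficients of the two coordinates of $\mathsf M_\eta^{-1}v''$ are
$$-q'_j+(\eta^{-1}-1)\rho''=0\quad\text{and}\quad q'_j-(\eta^{-1}-1)\rho''=0 .$$
Thus $\mathsf M_\eta^{-1}\mathsf L_c^{-1}v'\in W_{j-1}$. This step is possible whenever the four elements
$$p'_{j-1},\qquad q'_j,\qquad \rho'',\qquad \rho''+q'_j$$
are invertible.

If $v'$ was obtained from $v$ as in \eqref{Top}, these elements equal $cs\rho$, $-s\rho$, $\eta\rho$ and $\rho$, and the step recovers the original $c$, $\eta$ and $v$. Now apply the step $m$ times to $v(\eps)$. Every germ that has to be inverted takes an invertible value at $0$. After $m$ steps we arrive in $W_0=\{v_0\}$.
\end{proof}

\subsection{The proof of Proposition \ref{PropA}}

Take a word $\w$ as in Lemma \ref{Exists}. Let $\theta\in R[T]$ be an inverse of $1-T$ modulo $\chi$, of degree less than $m$. Then $[(c\theta,1)]=\exp(cx)P^-$ for $c\in R$. By linearity,
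$$\w(\eps\theta,1)=\w v_0+\eps\,(p_1,q_1),\qquad\text{where }(p_1,q_1)=\w(\theta,0)\text{ and }q_1(0)=0 .$$
Replace $p_1$ by its remainder modulo $\chi$, and $q_1$ by its remainder modulo $T\chi$. We obtain a pair $v(\eps)\in W_m$ such that
$$v(0)=\w v_0,\qquad v(\eps)\equiv\w(\eps\theta,1)\pmod\chi .$$
Let $\w(\eps)$ be the word given by Lemma \ref{Euclid}.

Choose a polynomial $D(\eps)$ of bounded degree with $D(0)\in R^*$ such that the computation of $\w(\eps)$ takes place over $R[\eps,1/D]$. At $\eps=0$, the word $\w(\eps)$ is admissible for $v_0$, and $\w$ is admissible for $(\eps\theta,1)$. So we may multiply $D$ by the numerators of the norms of the relevant second coordinates, and assume that both statements hold whenever $D(\eps)$ is a unit.

Put
$$k(\eps)=\overline{\w(\eps)}^{\,-1}\,\overline\w\,\exp(\eps x)\in G(R[\eps,1/D]),\qquad z(\eps)={}^{k(\eps)^{-1}}h-h .$$
The adjoint action of a letter $\lambda(c)$ or $\mu(c)$ is a linear combination of $c^{-1}$, $1$ and $c$ with constant operator coefficients. Hence $z(\eps)$ is a germ with values in $\g$.

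Let $c\in R$ be such that $cD(c)\in R^*$. Then
$$\overline{\w(c)}\,P^-=[v(c)]=\overline\w\exp(cx)P^- .$$
So $k(c)\in P^-$, and therefore $z(c)\in\g_{-1}$. Consider the element
$$b=\overline{\w(c)}^{\,-1}\,\overline\w\cdot{}^{\lambda(c)}g=k(c)\,l\exp(c^{-1}y_0).$$
The first expression shows that $b\in H$, and the second that $b\in P^-$. By Lemma \ref{Parab}, we have ${}^{b^{-1}}h-h\in\sigma_{-1}$. On the other hand,
$${}^{b^{-1}}h-h=-c^{-1}y_0+{}^{l^{-1}}z(c).$$
Therefore the germ
$$y_0-\eps\cdot{}^{l^{-1}}z(\eps)$$
takes values in $\sigma_{-1}$ at all such $c$. By Lemma \ref{Units}(1), all coefficients of its numerator lie in $\sigma_{-1}$. The constant coefficient is a unit multiple of $y_0$. So $y_0\in\sigma_{-1}$, as required. \qed

\section{An $A_1$-proof}\label{A1Proof}

In this section we work in setting (B) and prove Proposition \ref{PropB}. The point is that two opposite root subgroups are normalised by a microweight torus of an auxiliary group. Theorem \ref{Torus} does not require this torus to lie in the subgroup.

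\begin{lem}\label{Opposite}
Let $g=ulu^-\in\Omega^+$. Then ${}^uK\le\langle\exp(Re),\,{}^g\exp(Rf)\rangle$.
\end{lem}

\begin{proof}
Put $y={}^lf$. The element $u$ centralises $\exp(Re)$, and $u^-$ centralises $\exp(Rf)$. So the group on the right is ${}^u\Gamma$, where
$$\Gamma=\langle\exp(Re),\exp(Ry)\rangle .$$
We have to show that $\exp(Rf)\le\Gamma$.

Let $C$ be the identity component of the centraliser of $\lambda(\boldsymbol\mu_2)$. It is a reductive group scheme with Lie algebra $\g_{-2}\oplus\g_0\oplus\g_2$. The action of $\lambda$ on $C$ factors through $\Gm/\boldsymbol\mu_2\cong\Gm$. In the resulting semidirect product $C\rtimes\Gm$, of dimension at most $n+1$, the second factor is a microweight cocharacter. Its Jordan pair is $(\g_2,\g_{-2})$, with $Q_x=\frac12(\ad x)^2$, and its $R$-points normalise $\Gamma$.

By Theorem \ref{Torus}, there is a Jordan subpair $(\tau_+,\tau_-)$ such that $e\in\tau_+$, $y\in\tau_-$ and $\exp(\tau_\pm)\le\Gamma$.

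The relations of $\mathfrak{sl}_2$ show that $Q_e$ and $Q_f$ are mutually inverse, and that $Q_ef=-e$. Hence $Q_y=\Ad(l)Q_f\Ad(l)^{-1}$ is bijective, and $Q_yQ_e$ is an automorphism of $\g_{-2}$. It preserves $\tau_-$. By the Cayley--Hamilton theorem its inverse is a polynomial in it, so the inverse preserves $\tau_-$ too. Thus
$$f=-(Q_yQ_e)^{-1}Q_ye\in\tau_- .\qedhere$$
\end{proof}

\begin{proof}[The proof of Proposition \ref{PropB}]
Let $K\le H$ and $g=ulu^-\in H\cap\Omega^+$. By Lemma \ref{Opposite}, we have ${}^u\lambda(R^*)\le{}^uK\le H$. By Lemma \ref{Parab}, $u\in H$. Then $lu^-\in H$, and the same lemma gives $l,u^-\in H$.
\end{proof}

\section{Special cases and corollaries}\label{Special}

\subsection{Several cocharacters}

Let $G$ be split reductive. Let $\lambda_1,\dots,\lambda_d$ be cocharacters of $T_G$, each as in (A) or (B), such that no root is orthogonal to all of them.

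\begin{lem}\label{Several}
Assume that $H$ contains all $\lambda_j(R^*)$ and factorises with respect to each $\lambda_j$. Let $E$ be the group generated by all the intersections $H\cap U^\pm_{\lambda_j}$. Then every small one-parameter subgroup of $H$ takes values in the group $E\cdot(H\cap T_G(R))$.
\end{lem}

\begin{proof}
Clearly $H\cap T_G(R)$ normalises $E$. Call $g$ \emph{generic} if it lies in the big cell $U_BT_GU_{B^-}$ for every Borel subgroup $B$ defined by a Weyl chamber of $T_G$.

A generic $g$ lies in $\Omega^+\cap\Omega^-$ for each $\lambda_j$. Its middle factor $l$ is generic again. Indeed, given $B$, the big cell of the Borel subgroup $(B\cap L)U^+$ is
$$U^+\,(U_{B\cap L}\,T_G\,U_{B^-\cap L})\,U^- .$$
Moreover, by uniqueness of the factorisation, $l$ centralises every cocharacter of $T_G$ that $g$ centralises.

So we can factorise a generic $g\in H$ successively with respect to $\lambda_1,\dots,\lambda_d$. The last middle factor centralises all $\lambda_j$ and hence lies in $T_G$. Thus $g\in E\cdot(H\cap T_G(R))$.

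Let $\gamma$ be a small one-parameter subgroup of $H$. By Lemma \ref{Cell}, the element $\gamma(c)$ is generic as soon as a certain primitive polynomial of bounded degree is invertible at $c$. It remains to apply Lemma \ref{Units}(2).
\end{proof}

\subsection{Maximal tori}

\begin{proof}[The proof of Theorem \ref{Max}]
Each component of $\Phi$ has a minuscule coweight. So for every root $\alpha$ there is a Weyl conjugate $\nu$ of a minuscule coweight with $\langle\alpha,\nu\rangle=1$, and then $\alpha^\vee=\nu-s_\alpha\nu$. The minuscule coweights also represent all nonzero classes modulo the coroot lattice. Hence their conjugates generate the coweight lattice.

Since the centre of $G$ is a torus, they lift to $T_G$. Adding central cocharacters, we get microweight cocharacters $\lambda_1,\dots,\lambda_d$ that generate the cocharacter lattice. Their $R$-points generate $T_G(R)$, and their tangent vectors span $\mathfrak t$.

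Put $\sigma_\alpha=\{\xi\colon x_\alpha(\xi)\in H\}$. For distinct roots $\alpha$ and $\beta$ there are $j$ and $c\in R^*$ such that $\alpha(\lambda_j(c))-\beta(\lambda_j(c))\in R^*$. So every $T_G(R)$-stable submodule of $\bigoplus Re_\alpha$ is the sum of its root components. Apply this to the level of $H$ with respect to each $\lambda_j$. We see that the $\sigma_\alpha$ are ideals, and that the group $E$ of Lemma \ref{Several} is $E(\sigma)$. By Propositions \ref{Levels} and \ref{PropA},
$$\lf(H)=\mathfrak t\oplus\bigoplus\sigma_\alpha e_\alpha .$$
Hence $H\le S(\sigma)$. In particular, $\sigma$ is a net. By Lemma \ref{Several}, the group $T_G(R)E(\sigma)$ contains all $H$-conjugates of $T_G(R)$. These conjugates generate it, since $x_\alpha(\sigma_\alpha)\le[x_\alpha(\sigma_\alpha),T_G(R)]$. So it is normal in $H$.

Now let $\sigma$ be any net, and suppose $x_\alpha(\xi)\in S(\sigma)$. Take $h\in\mathfrak t$ with $\alpha(h)=1$. Then ${}^{x_\alpha(\xi)}h=h-\xi e_\alpha$, and so $\xi\in\sigma_\alpha$. This proves uniqueness. It also shows that the net of the overgroup $S(\sigma)$ is $\sigma$. Applying the previous paragraph to $H=S(\sigma)$, we get the last assertion.
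\end{proof}

\subsection{Subsystem subgroups}

\begin{cor}
Let $G$ be a Chevalley group of irreducible type $\Phi\ne G_2$, and let $6\in R^*$. Let $\Delta$ be a subsystem such that no root of $\Phi$ is orthogonal to $\Delta$. For an overgroup $H$ of $E(\Delta,R)$, let $E$ be the group generated by the elements $\exp(x)$, where $x\in\lf(H)$ is homogeneous of nonzero degree with respect to some coroot $\alpha^\vee$, $\alpha\in\Delta$. Then
$$E=E(\Delta,R)^H\trianglelefteq H\le\operatorname{Stab}_{G(R)}(\lf(H)).$$
\end{cor}

\begin{proof}
By Propositions \ref{Levels} and \ref{PropB}, $E$ is the group of Lemma \ref{Several} for the coroots of $\Delta$. Theorem \ref{Root} and that lemma give
$$E\le E(\Delta,R)^H\le E\cdot(H\cap T_G(R)).$$
The group $E(\Delta,R)$ is perfect, because there is a unit $c$ with $c^2-1\in R^*$. So its normal closure is perfect too, and therefore lies in $E$.
\end{proof}

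In particular, this applies to $A_1\le A_2$. So under $(*)$, with $6\in R^*$, the overgroups of $\SL(2,R)$ in $\SL(3,R)$ do have a description by levels.

\subsection{Infinite fields}

\begin{cor}\label{Dense}
Let $R=k$ be an infinite field, and let $H\le G(k)$ be Zariski dense. Assume that either we are in setting {\rm(A)} and $\lambda(k^*)$ normalises $H$, or we are in setting {\rm(B)} and $\exp(ke)\le H$. Then $H$ contains $U^+(k)$ and $U^-(k)$.
\end{cor}

\begin{proof}
First let $H$ be a dense subgroup that factorises. The $U^+$-factors of the elements of $H\cap\Omega^+\cap\Omega^-$ are dense in $U^+$. They lie in $\exp(\sigma_1)\exp(\sigma_2)$, where the $\sigma_i$ are subspaces. So $\sigma_i=\g_i$ for $i>0$, and likewise for $i<0$.

In (A) we apply this to $H\lambda(k^*)$, which has the same level as $H$.

In (B) take $w\in K$ with ${}^w\exp(ke)=\exp(kf)$. By density there is $g=ulu^-\in\Omega^+$ with $gw\in H$. Then ${}^g\exp(kf)\le H$, and Lemma \ref{Opposite} gives $K\le u^{-1}Hu$. So the dense group $u^{-1}Hu$ factorises and contains $U^\pm(k)$. In particular it contains $u$, and hence it equals $H$.
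\end{proof}

Now let $H$ be generated by the $k$-points of any family of microweight tori, and let $\lambda$ be one of them. The Zariski closure $M$ of $H$ is smooth and connected, so Corollary \ref{Dense} and Proposition \ref{Levels} apply with $M$ in place of $G$. They give
$$H=\langle U_M^+(k),U_M^-(k)\rangle\cdot(H\cap L).$$
Thus, up to the centraliser of $\lambda$, such a group is determined by its Zariski closure. There is no restriction on the number of tori, their residues or the characteristic.

\subsection{A polynomial ring}\label{Fail}

Let $k$ be an infinite field, $R=k[T]$, $G=\GL_2$ and $\lambda(t)=\diag(t,1)$. Let $x=Te_{12}$ and $y=-e_{21}$. Define $\mu$ by \eqref{Mu}, and put $H=\langle\lambda(k^*),\mu(k^*)\rangle$.

On the columns $(T(1-T)p,\,q)^{t}$ these two tori act by the operators $\mathsf L_c$ and $\mathsf M_\eta$. By \eqref{Top}, no reduced product involving $\mu$ preserves the line through $(0,1)^t$. So $H\cap P^-=\lambda(k^*)$.

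If Theorem \ref{Torus} held for $H$, we would have $\sigma_{-1}=0$ and $[H,\lambda(R^*)]\le P^+$. But $[\mu(\eta),\lambda(c)]$ is not upper triangular for $\eta,c\ne1$. So the theorem fails without a condition on $R$.

\section{Cases that remain open}

The groups of types $E_8$, $F_4$ and $G_2$ have no nontrivial microweight cocharacters. Two long root tori no longer lead to a problem in one variable.

\begin{prob}
Describe the overgroups of a split maximal torus in these groups over a ring satisfying $(*)$.
\end{prob}

The maximal torus of a simply connected group contains only powers of microweight cocharacters, whereas the letters produced by Lemma \ref{Euclid} are arbitrary units.

\begin{prob}
Extend Theorem \ref{Max} to simply connected groups.
\end{prob}

Finally, we have made no attempt to make $N(n)$ small.

\begin{prob}
Does Theorem \ref{Torus} hold for semilocal rings with a bound on the residue fields that is independent of $G$?
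\end{prob}

\end{document}
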